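\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathscr M}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sd}{$\Sigma\Delta$ }

\begin{document}

\title[Tiling in \sd Quantization]
{Tiling in \sd Quantization:\\
An Elementary Proof by Counting and Shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the attractors of the piecewise affine maps that
describe \sd quantization of a constant input. Thao and G\"unt\"urk
proved that if the scheme is stable and the input is irrational, then
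the attractor is, up to a null set, a finite and non-empty union of
disjoint $\ZZ^m$-tiles.

We give a short, self-contained proof of this theorem from two
observations. The first is that a map cannot increase the size of a
finite set, nor make it empty. The second is that an iterated shear
turns an arbitrarily small translation into one of prescribed size.
The proof quotes nothing from ergodic theory or Fourier analysis. It
does not require knowing that the attractor is invariant, or that the
map is essentially one-to-one on it.
\end{abstract}

\maketitle

\section{Introduction}

A \sd modulator encodes a real number $x$ by a sequence of integers
$q[n]$, taken from a finite set, whose local averages approximate $x$.
A modulator of order $m$ does this by updating a state vector in
$\RR^m$ according to
\begin{equation}\label{state}
{\bf u}[n] = {\bf L}{\bf u}[n{-}1] + (x-q[n]){\bf 1},
\end{equation}
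where $q[n]$ is chosen as a function of $x$ and ${\bf u}[n{-}1]$. Here
${\bf 1}=(1,\dots,1)^\top$, and the matrix ${\bf L}$ has entries $1$
on and below the diagonal and $0$ above it. The states thus form an
orbit of a piecewise affine map $\MM$. If $\MM$ sends a bounded set
$\Gamma_0$ into itself, then the successive images of $\Gamma_0$
shrink to a set $\Gamma$, the attractor.

The tiling theorem of Thao and G\"unt\"urk \cite[Theorem 5.2]{TG}
says that if $x$ is irrational and $\Gamma_0$ has positive measure,
then $\Gamma$ consists of one or more tiles for the lattice $\ZZ^m$,
whatever the quantization rule. Their analysis of the reconstruction
error, which we do not revisit, is built on the case of a single tile.
Their proof has four stages. They show that $\MM(\Gamma)=\Gamma$,
following \cite{Thao}. They deduce that $\MM$ is essentially
one-to-one on $\Gamma$ and preserves Lebesgue measure there. They
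project this measure to the torus and identify it by means of
Furstenberg's theorem \cite{Furst} on the unique ergodicity of skew
translations. Finally, they exclude the possibility that $\Gamma$ is
null by a second appeal to ergodicity, combined with the fact that
$\MM$ carries tiles to tiles.

Tiling has since been studied for other maps that factor over a torus.
Adler, Nowicki, \'Swirszcz, Tresser and Winograd \cite{Adler} treat
error diffusion on acute simplices, and Conze, Janson and \"Oberg
\cite{CJO} a multi-valued map arising from an election method. Two
works are especially close to ours. For piecewise translations, Volk
\cite{Volk} counts the points of the attractor above each point of the
torus. He uses almost everywhere injectivity to show that this count
is invariant, and ergodicity to conclude that it is constant.
G\"unt\"urk and Thao \cite{GT} prove that invariant sets of finite
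volume consist of tiles for a general class of piecewise affine maps,
and go on to study their regularity.\footnote{We rely on the stated
results of \cite{GT} and have not compared proofs line by line. In
particular, we claim no priority for the counting inequality
\eqref{count} below.} To pass from a theorem about invariant sets to
the theorem of \cite{TG}, one still has to show that $\Gamma$ is
invariant, that it is not null, and that the map on the torus is
ergodic.

Our purpose is to give a complete proof with fewer parts. We count
points in fibres, as in \cite{Volk}, but we count them in the images
of $\Gamma_0$, before passing to the limit. A single identity then
shows both that the limiting count never increases along an orbit and
that it is positive on a set of positive measure. This removes the
first two stages above and reduces the fourth to one sentence. The
third is replaced by a few lines that use the continuity of
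translation in $L^1$ and the density of the multiples of $x$ modulo
$1$. The device in those lines, namely conjugating a small translation
by a high power of the map, is borrowed from the Mautner phenomenon of
representation theory \cite{Mautner,Moore}.

Section \ref{sec-maps} describes the maps. The proof consists of
Lemma \ref{shear} in Section \ref{sec-shear} and the count in Section
\ref{sec-tiling}. Section \ref{sec-any}, which is not needed for the
theorem, records what the same argument gives for an arbitrary input.

\subsection*{Some notation}
We write $\TT^m=\RR^m/\ZZ^m$. A point ${\bf y}\in\TT^m$ is a coset of
$\ZZ^m$, so that $S\cap{\bf y}$ makes sense for $S\subset\RR^m$. A
{\em tile} is a subset of $\RR^m$ that meets every coset in exactly
one point; equivalently, its integer translates partition $\RR^m$.
Lebesgue measure on $\RR^m$ or $\TT^m$ is denoted by $\Leb$, and
measurability refers to this measure. The indicator function of $S$ is
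$\chi_S$, and ${\bf e}_1,\dots,{\bf e}_m$ is the standard basis of
$\RR^m$.

\section{The modulator map and its action on cosets}
\label{sec-maps}

In this section we fix the class of maps, which is that of
\cite[Section 5]{TG}. Let $x\in\RR$, let $\Omega_1,\dots,\Omega_K$ be
a measurable partition of $\RR^m$, and let
${\bf d}_1,\dots,{\bf d}_K\in\ZZ^m$. Define
\begin{equation}\label{M}
\MM({\bf v}) = {\bf L}{\bf v}+x{\bf 1}+{\bf d}_i
\quad\mbox{ for } {\bf v}\in\Omega_i.
\end{equation}
The recursion \eqref{state} is the case in which each ${\bf d}_i$ is a
multiple of ${\bf 1}$. If $S$ is measurable then so is $\MM(S)$, being
the union of invertible affine images of the sets $S\cap\Omega_i$.

Modulo $\ZZ^m$, all the branches of $\MM$ become the skew translation
\[
\LL{\bf y} = \LL_m{\bf y} := {\bf L}{\bf y}+x{\bf 1},
\qquad {\bf y}\in\TT^m.
\]
Since ${\bf L}$ is an integer matrix of determinant $1$, the map $\LL$
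is a bijection of $\TT^m$, and both it and its inverse preserve
$\Leb$. In particular, $\MM({\bf v})$ lies in the coset $\LL{\bf y}$
if and only if ${\bf v}$ lies in the coset ${\bf y}$. Hence
\begin{equation}\label{fibre}
\MM(S)\cap\LL{\bf y} = \MM(S\cap{\bf y})
\quad\mbox{ for all } S\subset\RR^m,\ {\bf y}\in\TT^m.
\end{equation}

\section{Shearing forces monotone functions to be constant}
\label{sec-shear}

This section contains the analytic part of the proof. It involves only
the map $\LL$.

\begin{lemma}\label{shear}
Let $x$ be irrational. If a real-valued $f\in L^1(\TT^m)$ satisfies
$f\circ\LL\leq f$ a.e., then $f$ is constant a.e.
\end{lemma}

\begin{proof}
The functions $f\circ\LL$ and $f$ have the same integral, so
$f\circ\LL=f$ a.e. Set
\[
D({\bf t}) := \int_{\TT^m}|f({\bf y}+{\bf t})-f({\bf y})|\,\dif{\bf y}.
\]
Then $D$ is continuous, because translation is continuous in $L^1$,
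and $D({\bf t}-{\bf s})\leq D({\bf t})+D({\bf s})$ by the triangle
inequality. Since $\LL{\bf y}+{\bf L}{\bf t}=\LL({\bf y}+{\bf t})$,
the substitution ${\bf y}\mapsto\LL{\bf y}$ gives
$D({\bf L}{\bf t})=D({\bf t})$.

We use induction on $m$, first showing that $D(\tau{\bf e}_m)=0$ for
every real $\tau$. If $m=1$, then $\LL$ is the rotation by $x$, so $D$
vanishes on the multiples of $x$, which are dense in $\TT$. If
$m\geq2$, then ${\bf L}^k{\bf e}_{m-1}={\bf e}_{m-1}+k{\bf e}_m$, and
with ${\bf s}_k:=(\tau/k)\,{\bf e}_{m-1}$ we obtain
\begin{equation}\label{key}
D(\tau{\bf e}_m) = D({\bf L}^k{\bf s}_k-{\bf s}_k)
\leq 2D({\bf s}_k)\longrightarrow 0
\quad\mbox{ as } k\to\infty.
\end{equation}

Now let $g({\bf y}):=\int_0^1 f({\bf y}+\tau{\bf e}_m)\,\dif\tau$,
which does not depend on $y_m$. By Fubini's theorem,
$\|f-g\|_{L^1}\leq\int_0^1D(\tau{\bf e}_m)\,\dif\tau=0$. If $m=1$, we
are done. If $m\geq2$, then $\LL_m$ acts on the first $m-1$
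coordinates as $\LL_{m-1}$. Thus $g\circ\LL_{m-1}=g$ a.e.\ on
$\TT^{m-1}$, and $g$ is constant a.e.\ by the induction hypothesis.
\end{proof}

\noindent{\bf Note:} The statement of the lemma amounts to the
ergodicity of $\LL$. This is classical \cite{Anzai,Furst}, and is
usually proved with Fourier series (compare \cite[Appendix A]{TG}).

\section{From stability to tiling}
\label{sec-tiling}

We can now state and prove the tiling theorem.

\begin{theorem}[Thao and G\"unt\"urk \cite{TG}]\label{tiling}
Let $x$ be irrational, and let $\Gamma_0\subset\RR^m$ be a bounded
measurable set with $\Leb(\Gamma_0)>0$ and
$\MM(\Gamma_0)\subset\Gamma_0$. Then there is an integer $r\geq1$ such
that
\[
\Gamma := \bigcap_{k\geq0}\MM^k(\Gamma_0)
\]
coincides, outside a set of measure zero, with a union of $r$ disjoint
measurable tiles.
\end{theorem}

\begin{proof}
The sets $\Gamma_k:=\MM^k(\Gamma_0)$ are measurable and decrease to
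$\Gamma$. For ${\bf y}\in\TT^m$, let
\[
N_k({\bf y}):=\card(\Gamma_k\cap{\bf y}),\qquad
N({\bf y}):=\card(\Gamma\cap{\bf y}).
\]
These are the periodizations of $\chi_{\Gamma_k}$ and $\chi_\Gamma$,
so they are measurable and bounded. A decreasing sequence of finite
sets is eventually constant. Hence, for each ${\bf y}$, we have
$N_k({\bf y})=N({\bf y})$ for all large $k$.

By \eqref{fibre}, $\MM$ maps $\Gamma_k\cap{\bf y}$ onto
$\Gamma_{k+1}\cap\LL{\bf y}$. Therefore
\begin{equation}\label{count}
N_{k+1}\circ\LL\leq N_k
\qquad\mbox{and}\qquad
\{N_{k+1}>0\}=\LL\big(\{N_k>0\}\big).
\end{equation}
The first relation gives $N\circ\LL\leq N$ in the limit, so by Lemma
\ref{shear}, $N$ is a.e.\ equal to an integer $r$. By the second, the
sets $\{N_k>0\}$, which decrease to $\{N>0\}$, all have the same
measure, and this measure is positive because
$\int N_0=\Leb(\Gamma_0)>0$. Hence $r\geq1$.

It remains to name the tiles. Let $Z\subset\RR^m$ be the union of the
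cosets ${\bf y}$ with $N({\bf y})\neq r$; this is a null set. For
$1\leq j\leq r$, form $T_j$ by taking from each coset outside $Z$ the
$j$th point of $\Gamma$ in the lexicographic order $\prec$, and from
each coset inside $Z$ its point in the cube $[0,1)^m+j{\bf e}_1$. The
$T_j$ are disjoint tiles whose union agrees with $\Gamma$ outside $Z$.
They are measurable, since $T_j\setminus Z$ is the set of
${\bf v}\in\Gamma\setminus Z$ for which
$\sum_{{\bf n}\in\ZZ^m,\,{\bf n}\prec{\bf 0}}
\chi_\Gamma({\bf v}+{\bf n})=j-1$.
\end{proof}

\noindent{\bf Note:} The same proof allows countably many sets
$\Omega_i$, and an unbounded $\Gamma_0$ of finite measure. In that
case $N_0$ is integrable, so the sets $\Gamma_k\cap{\bf y}$ are finite
for almost every ${\bf y}$, which is all that the argument needs.

\section{The case of an arbitrary input}
\label{sec-any}

The irrationality of $x$ was used only in the case $m=1$ of Lemma
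\ref{shear}. In this section we collect what remains true without it,
keeping the notation of the last proof. First, the preliminary result
\cite[Theorem 5.1]{TG}, due to Thao \cite{Thao}, comes out as a
by-product.

\begin{proposition}
Let $x\in\RR$, and let $\Gamma_0$ be any bounded set with
$\MM(\Gamma_0)\subset\Gamma_0$. Then $\MM(\Gamma)=\Gamma$. Moreover,
$\Gamma$ contains a tile whenever $\Gamma_0$ does.
\end{proposition}

\begin{proof}
Fix ${\bf y}$ and take $S=\Gamma_k$ in \eqref{fibre} with $k$ large.
This gives $\Gamma\cap\LL{\bf y}=\MM(\Gamma\cap{\bf y})$, and the
union over ${\bf y}$ is the first claim. If $\Gamma_0$ meets every
coset, then so does every $\Gamma_k$ by \eqref{count}, and hence so
does $\Gamma$. The lexicographically first points of $\Gamma$ in the
cosets then form a tile.
\end{proof}

Next we determine the possible multiplicities when $x$ is rational.
For examples we use the following model. Given $R\geq1$, let
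\begin{equation}\label{model}
\MM({\bf v}+j{\bf e}_1) :=
\langle{\bf L}{\bf v}+x{\bf 1}\rangle+j{\bf e}_1,
\qquad {\bf v}\in[0,1)^m,\ \ j=1,\dots,R,
\end{equation}
where $\langle\cdot\rangle$ takes the fractional part of each
coordinate, and let $\MM({\bf w}):={\bf L}{\bf w}+x{\bf 1}$ outside
these $R$ cubes. The difference $\MM({\bf w})-{\bf L}{\bf w}-x{\bf 1}$
is measurable, bounded and $\ZZ^m$-valued, so $\MM$ has the form
\eqref{M}. On each of the cubes it acts as a copy of $\LL$.

\begin{proposition}
Let $x=a/b$ in lowest terms, and let $\Gamma_0$ be bounded and
measurable with $\MM(\Gamma_0)\subset\Gamma_0$. Then
$N({\bf y})=h(y_1)$ a.e., for a bounded measurable function
$h:\TT\to\{0,1,2,\dots\}$ of period $1/b$. Every such $h$ occurs for
some map of the form \eqref{M} and some $\Gamma_0$.
\end{proposition}

\begin{proof}
As before, $N\circ\LL\leq N$. The inductive step of Lemma \ref{shear}
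holds for every $x$, and removes the variables $y_m,\dots,y_2$ in
turn. What is left is a function of $y_1$ that is invariant a.e.\
under the rotation by $a/b$, hence under the rotation by $1/b$. It
becomes the required $h$ after a change on a null set.

Conversely, given $h$, use \eqref{model} with $R\geq\max h$, and let
\[
\Gamma_0:=\{{\bf v}+j{\bf e}_1 \;:\;
{\bf v}\in[0,1)^m,\ j\in\ZZ,\ 1\leq j\leq h(v_1)\}.
\]
Since $h(v_1+x)=h(v_1)$, we have $\MM(\Gamma_0)=\Gamma_0$. Thus
$\Gamma=\Gamma_0$ and $N({\bf y})=h(y_1)$.
\end{proof}

\section{Further remarks}

We close with three questions about the reach of the argument.

\par 1. \textit{Can Lemma \ref{shear} be avoided?} Not in substance,
because Theorem \ref{tiling} implies that $\LL$ is ergodic. Indeed,
place an $\LL$-invariant set of positive measure in the first cube of
\eqref{model} and call it $\Gamma_0$. Then $\Gamma=\Gamma_0$, and the
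theorem forces this set to have measure $1$.

\par 2. \textit{Can the exceptional null set be removed?} Not for the
whole class \eqref{M}. Take $R=2$ in \eqref{model}, and let $\Gamma_0$
consist of the first cube and one two-sided orbit in the second. Then
$N=2$ on a non-empty countable set and $N=1$ elsewhere. For regularity
results under further hypotheses on the partition, see \cite{GT}.

\par 3. \textit{When is $r=1$?} Since $N_k\geq N$, with equality at
each point for large $k$, we have $r=1$ exactly when some $N_k$ equals
$1$ on a set of positive measure. Deciding this from the quantization
rule is a problem posed in \cite[Section 10]{TG}, and our argument
does not address it.

\end{document}
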